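\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cyc}{V_{\mathrm{cyc}}}
\newcommand{\cocyc}{V_{\mathrm{cocyc}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{An upper bound theorem for the $g$-matrix of a vector configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $g$-matrix of Streltsova and Wagner extends the $g$-vector of a simple
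polytope to all the levels of an arrangement of hemispheres. They conjectured
that each of its small entries lies between zero and its value for a neighborly
configuration. We prove both bounds for partial sums, in every rank: the sums
$g_{0,k}+\dots+g_{j,k}$ are nonnegative, and the sums $g_{j,0}+\dots+g_{j,k}$
are largest for neighborly configurations. We also find all cases of equality.
We do not prove the bounds for individual entries.

The proof attaches a Koszul complex to each face of the arrangement. In a
suitable bidegree, these complexes are exact along a band which separates the
low levels from the high ones. The partial sums then appear as dimensions of
direct summands of cohomology groups which do not depend on the arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Linear inequalities between the face numbers of a simple polytope take their
simplest form in terms of its $g$-vector. For a $d$-polytope with $n$ facets,
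McMullen's Upper Bound Theorem \cite{McM} follows from the inequalities
$g_j\le\binom{n-d-2+j}{j}$. A polytope is one cell of the arrangement formed
by its facet hyperplanes, and in this paper we extend these inequalities to the
rest of the arrangement.

Let $V=(v_1,\dots,v_n)$ be a configuration of $n>r$ vectors in $\R^r$, any $r$
of which are linearly independent, and put $d=r-1$. The hyperplanes
$v_i^\perp$ cut the sphere $S^d$ into faces. The {\bf level} of a face is the
number of $v_i$ which are negative on it. We write $f_{s,t}(V)$ for the number
of faces of codimension $s$ and level $t$. A subscript $\le t$ will always
denote a sum over the indices $0,\dots,t$.

We call $V$ {\bf $j$-neighborly} if, for every set of at most $j$ of its
vectors, some linear function vanishes on that set and is positive on the other
vectors. We call it {\bf neighborly} if it is $\lfloor d/2\rfloor$-neighborly.
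The {\bf cyclic configuration} $\cyc$, given by $v_i=(1,i,\dots,i^d)$, is an
example. Negating every other vector gives the {\bf cocyclic configuration}
$\cocyc$, which has no faces of level at most $(n-r-1)/2$.

Streltsova and Wagner \cite{SW1,SW2} introduced the {\bf $g$-matrix}
$(g_{j,k}(V))$, which is determined by the identity
\begin{equation}\label{eq:defg}
\sum_{s,t}\big(f_{s,t}(V)-f_{s,t}(\cocyc)\big)x^sy^t
=\sum_{j=0}^{r}\sum_{k=0}^{n-r}g_{j,k}(V)\,(x+y)^j(1+x)^{r-j}y^k .
\end{equation}
Its {\bf small} entries are those with $j\le (r-1)/2$ and $k\le (n-r-1)/2$.
The small entries with $k=0$ form the $g$-vector of the polytope of level zero.
Streltsova and Wagner proved that the small entries are nonnegative when $r=3$,
and conjectured the same in every rank. By Gale duality, their conjecture is
equivalent to the upper bound $g_{j,k}(V)\le g_{j,k}(\cyc)$ on all small
entries. We prove the lower bound after summing over the first index, and the
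upper bound after summing over the second.

\begin{itheorem}\label{thm:A}
If $0\le j\le r-1$ and $0\le k\le (n-r-1)/2$, then
\[ g_{0,k}(V)+g_{1,k}(V)+\dots+g_{j,k}(V)\ \ge\ 0 . \]
Equality holds if and only if $V$ has no face of level at most $k$.
\end{itheorem}

\begin{itheorem}\label{thm:B}
If $0\le j\le (r-1)/2$ and $0\le k\le (n-r-1)/2$, then
\[ g_{j,0}(V)+g_{j,1}(V)+\dots+g_{j,k}(V)\ \le\
\binom{n-r-1-k+j}{j}\binom{r-j+k}{k}. \]
Equality holds if and only if $V$ is $j$-neighborly.
\end{itheorem}

The case $k=0$ of Theorem \ref{thm:B} is the classical inequality with which we
began. The case $j=0$ of Theorem \ref{thm:A} is its Gale dual form; see
\cite{Lee,Wel}. The inequality of Theorem \ref{thm:A} for $r=3$, and so that of
Theorem \ref{thm:B} for $n=r+3$, follows from \cite{SW2}.

Much of the interest in the $g$-matrix comes from a conjecture of Eckhoff
\cite{Eck}, Linhart \cite{Lin} and Welzl \cite{Wel}, according to which
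\begin{equation}\label{eq:ELW}
f_{s,\le t}(V)\le f_{s,\le t}(\cyc)\qquad\text{for } t\le (n-r-1)/2 .
\end{equation}
Clarkson and Shor \cite{CS} obtained the right order of magnitude in fixed
rank. For vertices, \eqref{eq:ELW} was proved by Peck \cite{Peck} and by Alon
and Gy\H{o}ri \cite{AG} for $r\le3$, by Welzl \cite{Wel} for $0$-neighborly
configurations with $r=4$, and by Wagner \cite{Wag} in every rank up to a
factor of $4$. The case $n=r+3$ is in \cite{SW2}. See \cite{HNS} for a recent
account and for the relation to crossing numbers. Theorem \ref{thm:B} implies
\eqref{eq:ELW} after one further summation over $t$, and it identifies the
extremal configurations for each pair $(s,t)$ (Proposition \ref{prop:faces}).

These results fall short of the two conjectures. We prove neither
\eqref{eq:ELW} itself nor the entrywise statement of Streltsova and Wagner. The
last section describes the step which our method would need in order to reach
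\eqref{eq:ELW}.

Our argument draws on several earlier ideas. Proving an inequality between face
numbers by finding a vector space of the right dimension is Stanley's method
\cite{Sta}. The numbers $H_{j,k}$ which we study are a spherical counterpart of
partial sums of Mulmuley's $h$-matrix \cite{Mul,Wag}. Complexes supported on an
arrangement, with one variable for each side of each hyperplane, appear in
\cite{BPS,NPS}. Spaces of polynomials in two groups of variables, one for each
side of a crossing, are used in the recent proof of the Harary--Hill conjecture
\cite{OAI}. The step that we add is to specialize the variables to vectors in
two spaces whose dimensions depend on the level, so that the complex splits.

\section*{Detailed outline of the argument}

\subsubsection*{Part 1: Generating functions}
In Section \ref{sec:levels}, we define numbers $H_{j,k}(V)$ which equal the
sums in Theorem \ref{thm:A}. Lemma \ref{lem:H} writes each of them as a
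weighted Euler characteristic of the set of faces of level at most $k$.
Proposition \ref{prop:gale} shows that the difference between the two sides of
Theorem \ref{thm:B} is such a number for the Gale dual of $V$.

\subsubsection*{Part 2: Koszul complexes}
In Section \ref{sec:koszul}, we realize the weight of each face as the Euler
characteristic of a Koszul complex. We cut the sphere by a generic hyperplane
and assemble these complexes on each side. The two resulting complexes have
cohomology only in degree zero (Proposition \ref{prop:total}), and the faces of
level at most $k$ contribute a direct summand of each (Theorem
\ref{thm:split}). This gives the inequalities. In Section \ref{sec:bounds}, we
find the cases of equality by moving the hyperplane across a vertex.

\section{Levels in spherical arrangements}\label{sec:levels}

\subsection{Faces and sign vectors}

For a sign vector $F\in\{-,0,+\}^n$, let $F_-$, $F_0$ and $F_+$ be the sets of
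indices at which it takes each value, and let $|F|=|F_-|+|F_+|$. We write
$G\le F$ if $G_-\subset F_-$ and $G_+\subset F_+$.

We identify each face of the arrangement with the sign vector of
$(\langle v_i,p\rangle)_{i}$ at its points $p$, and we let $\cF$ be the set of
faces. They are the open cells of a regular cell decomposition of $S^d$, whose
closure order is $\le$. Near a point of $F$, the functions $v_i$ with
$i\in F_0$ are part of a coordinate system. Thus $\dim F=d-|F_0|$, and every
sign vector $F'\ge F$ is again a face. Let
\[ f_V(x,y)=\sum_{F\in\cF}x^{|F_0|}y^{|F_-|}=\sum_{s,t}f_{s,t}(V)x^sy^t. \]

\subsection{A weighted Euler characteristic}

\begin{definition}
For $0\le j\le d$ and $k\ge0$, let $H_{j,k}(V)$ be the coefficient of $X^jY^k$
in the power series
\[ H_V(X,Y)=\frac{1}{(1-Y)^{r}}\sum_{F\in\cF}
Y^{|F_-|}(X-Y)^{|F_0|}(1-X)^{\dim F}. \]
\end{definition}

If $X=(x+y)/(1+x)$ and $Y=y$, then $1-X=(1-y)/(1+x)$ and $X-Y=x(1-X)$. The
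definition can therefore be rewritten as
\begin{equation}\label{eq:fH}
f_V(x,y)=(1-y)(1+x)^d\,H_V\Big(\frac{x+y}{1+x},y\Big)
=(1-y)\sum_{j,k}H_{j,k}(V)(x+y)^j(1+x)^{d-j}y^k .
\end{equation}

\begin{lemma}\label{lem:H}
Let $a,b\ge0$ with $a+b=d$. Then $H_{a,k}(V)=H_{b,k}(V)$, and
\begin{equation}\label{eq:weight}
H_{a,k}(V)=\sum_{|F_-|\le k}w(F),\qquad
w(F)=(-1)^{\dim F-b}\binom{k-|F_-|+a}{a}\binom{k-|F_-|+\dim F}{b}.
\end{equation}
\end{lemma}

\begin{proof}
A closed cell has Euler characteristic $1$, so
$\sum_{F\le F'}(-1)^{\dim F}=1$ for each face $F'$. Multiplying by
$x^{|F'_0|}y^{|F'_-|}$ and summing over $F'$, we get
\[ f_V(x,y)=\sum_{F\in\cF}(-1)^{\dim F}y^{|F_-|}(1+x+y)^{|F_0|}. \]
In the variables above, $1+x+y=(1-XY)/(1-X)$. Hence \eqref{eq:fH} gives
\[ H_V(X,Y)=\frac{1}{(1-Y)^r}\sum_{F\in\cF}Y^{|F_-|}(1-XY)^{|F_0|}(X-1)^{\dim F}
=X^dH_V(1/X,Y), \]
which is the first claim.

For the second, let $P_{d,m}=(X-Y)^{d-m}(1-X)^m(1-Y)^{-d-1}$ for $0\le m\le d$.
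We must show that for $e\ge0$, the coefficient of $X^aY^e$ in $P_{d,m}$ is
$(-1)^{m-b}\binom{e+a}{a}\binom{e+m}{b}$. For $m=0$, this coefficient is
\[ (-1)^b\binom db\binom{e+a}{d}=(-1)^b\binom{e+a}{a}\binom eb. \]
Since $1-X=(1-Y)-(X-Y)$, we have $P_{d,m}=P_{d-1,m-1}-P_{d,m-1}$. The general
case follows by induction on $m$ and Pascal's rule.
\end{proof}

The symmetry in Lemma \ref{lem:H} is the Dehn--Sommerville relation for levels
\cite{Mul,SW1}.

\begin{example}
If $k=0$, then \eqref{eq:weight} is the sum of
$(-1)^{\dim F-b}\binom{\dim F}{b}$ over the faces of the polytope of level
zero. This is the entry $h_b$ of its $h$-vector.
\end{example}

\subsection{Gale duality}

A {\bf Gale dual} $V^*$ of $V$ is a configuration of $n$ vectors in $\R^{n-r}$
whose row space is the orthogonal complement of that of $V$. It is again in
general position, and its faces are the sign vectors of the nonzero linear
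dependencies of $V$. We will use the following identity from
\cite[Theorem 23]{SW1}, which is also stated in \cite[\S3]{SW2}:
\begin{equation}\label{eq:SW}
f_{V^*}(x,y)=(x+y+1)^n-(-1)^rx^n
-(x+1)^nf_V\Big(\frac{-x}{x+1},\frac{x+y}{x+1}\Big).
\end{equation}
We also need a form of the Pfaff--Saalsch\"utz identity.

\begin{lemma}\label{lem:saal}
For all integers $\alpha,\beta$ and all $j,k\ge0$, the coefficient of $X^jY^k$
in
\[ E_{\alpha,\beta}=\frac{(1-XY)^{\alpha+\beta-1}}{(1-X)^\alpha(1-Y)^\beta}
\qquad\text{is}\qquad
\binom{\alpha-1+j-k}{j}\binom{\beta-1+k-j}{k}. \]
\end{lemma}

\begin{proof}
We induct on $j$, the case $j=0$ being clear. Since $1-XY=(1-X)+X(1-Y)$, we
have $E_{\alpha,\beta}=E_{\alpha-1,\beta}+XE_{\alpha,\beta-1}$. The proposed
coefficients satisfy the same recursion by Pascal's rule. The difference of the
two sides is thus independent of $\alpha$, and we may take $\alpha=1-\beta$.
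With $N=\beta-1+k$, the claim becomes
$(-1)^j\binom{N-k}{j}\binom Nk=(-1)^j\binom Nj\binom{N-j}{k}$, which is true.
\end{proof}

\begin{proposition}\label{prop:gale}
Let $0\le j\le d$ and $0\le k\le (n-r-1)/2$. Then
\[ g_{\le j,k}(V)=H_{j,k}(V),\qquad
g_{j,\le k}(V)=\binom{n-r-1-k+j}{j}\binom{r-j+k}{k}-H_{k,j}(V^*). \]
\end{proposition}

\begin{proof}
Let $\Gamma_V=(1-X)H_V$. By \eqref{eq:fH},
\begin{equation}\label{eq:fGamma}
f_V(x,y)=(1+x)^r\,\Gamma_V\Big(\frac{x+y}{1+x},y\Big).
\end{equation}
Comparing with \eqref{eq:defg}, we see that $g_{j,k}(V)$ is the coefficient of
$X^jY^k$ in $\Gamma_V-\Gamma_{\cocyc}$. For $k$ in our range, $\cocyc$ has no
face of level at most $k$, so $\Gamma_{\cocyc}$ contributes nothing. This
proves the first formula.

Now substitute \eqref{eq:fGamma} into \eqref{eq:SW}, both for $V$ and for
$V^*$, and this time put $X=y$ and $Y=(x+y)/(x+1)$. Then
\[ x=\frac{Y-X}{1-Y},\qquad x+1=\frac{1-X}{1-Y},\qquad
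x+y+1=\frac{1-XY}{1-Y}. \]
After dividing by $(x+1)^{n-r}$, we obtain
\begin{equation}\label{eq:duality}
\Gamma_V(X,Y)+\Gamma_{V^*}(Y,X)
=\frac{(1-XY)^n-(-1)^r(Y-X)^n}{(1-X)^{n-r}(1-Y)^r}.
\end{equation}
Divide by $1-Y$ and take the coefficient of $X^jY^k$. The left side gives
$g_{j,\le k}(V)+H_{k,j}(V^*)$. On the right, $(Y-X)^n$ does not contribute
because $j+k<n$. What remains is $E_{n-r,r+1}$, and Lemma \ref{lem:saal}
completes the proof.
\end{proof}

\section{Koszul complexes on an arrangement}\label{sec:koszul}

\subsection{The complex of a sign vector}

Let $U$ and $Z$ be finite dimensional real vector spaces. Choose
$u_1,\dots,u_n\in U$ and $z_1,\dots,z_n\in Z$ in general position. By this we
mean that any set of at most $\dim U$ of the $u_i$ is independent, and likewise
for the $z_i$. These vectors are unrelated to $V$. We give
$R=\Sym(U\oplus Z)$ the bigrading in which $U$ has bidegree $(1,0)$ and $Z$ has
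bidegree $(0,1)$.

Consider the Koszul complex
\[ R\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n),\qquad
\partial\xi_i=u_i,\quad\partial\eta_i=z_i. \]
Here $\xi_i$ and $\eta_i$ have cohomological degree $-1$ and bidegrees $(1,0)$
and $(0,1)$, so $\partial$ preserves the bigrading. A subscript $a,b$ will
denote the part of bidegree $(a,b)$. For a sign vector $G$, let $e_G$ be the
product of the $\xi_i$ with $i\in G_-$ and the $\eta_i$ with $i\in G_+$, taken
in increasing order of $i$.

\begin{definition}
For a sign vector $F$, let $K(F)=\bigoplus_{G\le F}Re_G$. Let
$T=\bigoplus_GRe_G$, the sum being over all sign vectors.
\end{definition}

These are subcomplexes, and $K(F)\subset K(F')\subset T$ whenever $F\le F'$.
The complex $K(F)$ is the tensor product of the Koszul complexes of the maps
$\R^{F_-}\to U$ and $\R^{F_+}\to Z$.

The Koszul complex of a linear map has cohomology
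$\Sym(\operatorname{coker})\otimes\bigwedge(\ker)$, as one sees by splitting
off an isomorphism. By general position, each of our two maps is injective or
surjective. The part of internal degree $a$ of the first factor therefore has
cohomology
\begin{equation}\label{eq:koszul}
\begin{cases}
\Sym^a\big(\R^{\dim U-|F_-|}\big)\ \text{ in degree }0
 &\text{if }|F_-|\le\dim U,\\[3pt]
\bigwedge^a\big(\R^{|F_-|-\dim U}\big)\ \text{ in degree }-a
 &\text{if }|F_-|\ge\dim U.
\end{cases}
\end{equation}
The same holds for the second factor, with $Z$ and $F_+$ in place of $U$ and
$F_-$.

\begin{lemma}\label{lem:T}
If $a,b\ge0$ and $n\ge a+b+\dim U+\dim Z-1$, then $T_{a,b}$ has cohomology only
in degree $-(a+b)$.
\end{lemma}

\begin{proof}
We induct on $n$. If $a+b=0$, or if $U=Z=0$, then the complex $T_{a,b}$ is
itself concentrated in degree $-(a+b)$. Otherwise $n\ge1$, and by symmetry we
may assume that $U\ne0$. Then $u_n\ne0$.

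Let $T'$ be the complex defined by the first $n-1$ indices. The summands $Re_G$
of $T$ with $G_n\ne+$ form a subcomplex, which is the cone of multiplication by
$u_n$ on $T'$. Since $T'$ is free over $R$, this cone is quasi-isomorphic to
$T'/u_nT'$. The latter is the complex defined by the first $n-1$ indices and
the spaces $U/\R u_n$ and $Z$. The images of $u_1,\dots,u_{n-1}$ are in general
position, and both $n$ and $\dim U$ have dropped by one. By induction, the
subcomplex has the required property.

The quotient complex is $T'\eta_n$. Its part of bidegree $(a,b)$ is zero if
$b=0$, and is $T'_{a,b-1}$ moved down by one cohomological degree if $b>0$.
Both $n$ and $b$ have dropped by one, so the quotient has the required property
as well. We conclude by the long exact sequence.
\end{proof}

\subsection{Cochains on a hemisphere}

Orient the faces, giving those of dimension $d$ the orientation of the sphere.
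Let $D$ be the real cellular cochain complex of $S^d$, with its basis $[F]$
indexed by $\cF$. Summing the coefficients in degree $d$ defines a map of
complexes $\epsilon\colon D\to\R[-d]$.

Call $c\in\R^r$ {\bf generic} if it is not orthogonal to any vertex of the
arrangement. This is the same as asking that $(v_1,\dots,v_n,c)$ be in general
position. Let $\cF^+(c)$ be the set of faces which meet the open hemisphere
$\{c>0\}$, and let $\cF^-(c)$ be its complement. Note that $\cF^+(c)$ is closed
upwards.

For a sign vector $G$, let $D_G\subset D$ be the subcomplex spanned by the
faces $F\ge G$. Let $D_G^+\subset D_G$ be the subcomplex spanned by those which
lie in $\cF^+(c)$.

\begin{lemma}\label{lem:cells}
Let $c$ be generic and $|G|\le d$.
\begin{enumerate}
\item The map $\epsilon\colon D^+_G\to\R[-d]$ is a quasi-isomorphism.
\item The complex $D_G/D_G^+$ is exact if $G\ne0$. If $G=0$, its cohomology is
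$\R$ in degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O_G\subset S^d$ be the union of the faces $F\ge G$. The open set
$O_G\cap\{c>0\}$ is cut out by $|G|+1\le r$ linearly independent strict
inequalities, so it is an open $d$-cell. It is the union of the sets
$F\cap\{c>0\}$ for $F\ge G$ in $\cF^+(c)$. These are faces of the arrangement
of $(v_1,\dots,v_n,c)$, with the same dimensions and incidence numbers as the
faces $F$. Thus $D_G^+$ computes the compactly supported cohomology of an open
$d$-cell, which proves (1).

If $G\ne0$, then $O_G$ is also an open $d$-cell. Hence $\epsilon$ is a
quasi-isomorphism on $D_G$ too, and the quotient is exact. If $G=0$, then
$D_G=D$. By (1), the cohomology of $D/D_0^+$ is the kernel of
$\epsilon\colon H^*(S^d)\to\R[-d]$, and this is $\R$ in degree zero.
\end{proof}

\subsection{The total complex}

From now on, we fix nonnegative integers $a,b,k,l$ and the dimensions of $U$
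and $Z$ so that
\begin{equation}\label{eq:params}
a+b=d,\qquad k+l=n-r,\qquad \dim U=k+1,\qquad \dim Z=l+1 .
\end{equation}

\begin{definition}
Let $C$ be the subcomplex of $T_{a,b}\otimes D$ given by
\begin{equation}\label{eq:C}
C=\bigoplus_{F\in\cF}K(F)_{a,b}\otimes[F]
=\bigoplus_{G}R_{a-|G_-|,\,b-|G_+|}\,e_G\otimes D_G .
\end{equation}
If $\cX\subset\cF$ is the intersection of a set closed upwards with a set
closed downwards, let $C(\cX)$ be the subquotient complex formed by the
summands with $F\in\cX$.
\end{definition}

Only sign vectors with $|G|\le a+b=d$ contribute to the second sum in
\eqref{eq:C}. Any $d$ of the vectors $v_i$ are independent, and this is why the
following computation does not see the arrangement.

\begin{proposition}\label{prop:total}
For generic $c$, the complexes $C(\cF^+(c))$ and $C(\cF^-(c))$ have cohomology
only in degree zero.
\end{proposition}

\begin{proof}
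These complexes are obtained from the second sum in \eqref{eq:C} by replacing
$D_G$ with $D_G^+$ and with $D_G/D_G^+$. Filter them by $|G|$. The Koszul
differential lowers $|G|$, so only the cellular differential survives in the
associated graded complexes.

By Lemma \ref{lem:cells}(1), the map
$1\otimes\epsilon\colon C(\cF^+(c))\to T_{a,b}\otimes\R[-d]$ is a
quasi-isomorphism on each graded piece, and hence is a quasi-isomorphism. We
have $a+b+\dim U+\dim Z-1=n$ by \eqref{eq:params}. Lemma \ref{lem:T} thus shows
that the target has cohomology only in degree $-(a+b)+d=0$.

By Lemma \ref{lem:cells}(2), every graded piece of $C(\cF^-(c))$ is exact
except the one with $G=0$. The cohomology of that piece is $R_{a,b}$ in degree
zero.
\end{proof}

\subsection{Splitting off the low levels}

Divide the faces into the sets
\[ \cL=\{F:|F_-|\le k\},\qquad \cH=\{F:|F_+|\le l\},\qquad
\cM=\cF\setminus(\cL\cup\cH) \]
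of {\bf low}, {\bf high} and {\bf middle} faces. Every face satisfies
$|F|\ge n-d=k+l+1$, so $\cL$ and $\cH$ are disjoint. Both are closed downwards.
It follows that no low face is comparable to a high face, and that $\cM$ is
closed upwards.

\begin{lemma}\label{lem:stalk}
If $F\in\cM$, then $K(F)_{a,b}$ is exact. If $F\in\cL$, then
$K(F)_{a,b}\otimes[F]$ has Euler characteristic $w(F)$, as defined in
\eqref{eq:weight}.
\end{lemma}

\begin{proof}
If $F\in\cM$, then by \eqref{eq:koszul} the cohomology of $K(F)_{a,b}$ is
\[ \textstyle\bigwedge^a\big(\R^{|F_-|-k-1}\big)\otimes
\bigwedge^b\big(\R^{|F_+|-l-1}\big). \]
The dimensions of the two spaces in parentheses add up to at most
$n-k-l-2=d-1$. This is less than $a+b$, so one of the exterior powers vanishes.

If $F\in\cL$, then $|F_+|-l-1=k-|F_-|+\dim F\ge0$. By \eqref{eq:koszul}, the
cohomology of $K(F)_{a,b}$ is
\[ \textstyle\Sym^a\big(\R^{k+1-|F_-|}\big)\otimes
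\bigwedge^b\big(\R^{k-|F_-|+\dim F}\big) \]
in degree $-b$. Since $[F]$ has degree $\dim F$, we obtain $w(F)$.
\end{proof}

\begin{theorem}\label{thm:split}
For generic $c$, the complexes $C(\cL\cap\cF^\pm(c))$ have cohomology only in
degree zero. In particular, both of the numbers
\[ W^\pm(c)=\sum_{F\in\cL\cap\cF^\pm(c)}w(F) \]
are nonnegative.
\end{theorem}

\begin{proof}
Let $\cX$ be $\cF^+(c)$ or $\cF^-(c)$. Then $C(\cM\cap\cX)$ is a subcomplex of
$C(\cX)$. Filtering by the dimension of faces and using Lemma \ref{lem:stalk},
we see that this subcomplex is exact. No differential connects a low face with
a high face, so the quotient by it is the direct sum of complexes
\[ C(\cL\cap\cX)\oplus C(\cH\cap\cX). \]
Thus the cohomology of $C(\cL\cap\cX)$ is a direct summand of that of $C(\cX)$,
and by Proposition \ref{prop:total} it lies in degree zero. Its dimension
equals its Euler characteristic, which is $W^\pm(c)$ by Lemma \ref{lem:stalk}.
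\end{proof}

\begin{example}
Take three vectors in an open half-plane, with $(k,l)=(0,1)$ and $(a,b)=(1,0)$.
The circle has six vertices and six edges, and $K(F)_{1,0}$ is the two-term
complex $\R^{F_-}\to\R$. The middle faces are the two edges of level $1$, where
this map is an isomorphism. The low faces form one closed edge, which
contributes $1$ to the Euler characteristic of $C$. The high faces form a path
of three edges, which contributes $2$. The total agrees with
$\dim R_{1,0}+\dim H^{-1}(T_{1,0})=1+2$.
\end{example}

\section{Bounds for the $g$-matrix}\label{sec:bounds}

\subsection{Crossing a vertex}

By Lemma \ref{lem:H} and Theorem \ref{thm:split}, every generic $c$ gives a
decomposition
\begin{equation}\label{eq:sum}
H_{a,k}(V)=W^+(c)+W^-(c)
\end{equation}
into two nonnegative terms. The sum does not depend on $c$, but the terms do.

\begin{lemma}\label{lem:cross}
Assume that $d\ge1$, that $k\le l$, and that $\cL$ is nonempty. Then there are
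generic vectors $c_+$ and $c_-$ with $W^+(c_+)=W^+(c_-)+1$.
\end{lemma}

\begin{proof}
Since $\cL$ is closed downwards, it contains a vertex $p$. Write its level as
$k-e$, with $e\ge0$. Split the $d$ indices with $\langle v_i,p\rangle=0$ into a
set $A$ of size $a$ and a set $B$ of size $b$, and put
\[ c_0=\sum_{i\in A}\lambda_iv_i-\sum_{i\in B}\lambda_iv_i,
\qquad\lambda_i>0 . \]
The only vertices orthogonal to all of these $v_i$ are $\pm p$. We may thus
choose the $\lambda_i$ so that $c_0$ is orthogonal to no other vertex. For
small $\varepsilon>0$, the vectors $c_\pm=c_0\pm\varepsilon p$ are generic, and
they have the same sign as $c_0$ at every vertex except $\pm p$.

A face lies in $\cF^+(c)$ exactly when $c$ is positive at one of its vertices.
The level of $-p$ is $n-d-(k-e)\ge l+1>k$, so $-p$ is not a vertex of a low
face. Hence $\cL\cap\cF^+(c_+)$ is obtained from $\cL\cap\cF^+(c_-)$ by adding
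the low faces $F\ge p$ on which $c_0\le0$.

The functions $v_i$ for $i\in A\cup B$ are coordinates near $p$. A face
$F\ge p$ therefore satisfies $c_0\le 0$ exactly when $F_i\in\{0,-\}$ for
$i\in A$ and $F_i\in\{0,+\}$ for $i\in B$. If such a face has $s$ nonzero
entries in $A$ and $t$ in $B$, then its level is $k-e+s$ and its dimension is
$s+t$. It is low when $s\le e$, and $\binom{e-s+a}{a}=0$ when $e<s\le a$.
Consequently,
\[ W^+(c_+)-W^+(c_-)=
\Big(\sum_{s=0}^a(-1)^s\binom as\binom{e-s+a}{a}\Big)
\Big(\sum_{t=0}^b(-1)^{b-t}\binom bt\binom{e+t}{b}\Big). \]
Each factor is an $m$th finite difference of the polynomial $\binom xm$, for
$m=a$ or $m=b$, and so equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $a=j$ in \eqref{eq:params}, and note that $k<l$. By Proposition
\ref{prop:gale}, the sum in question is $H_{j,k}(V)$. If there is no face of
level at most $k$, then it is zero by \eqref{eq:weight}.

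Suppose that there is such a face. If $d=0$, then \eqref{eq:weight} counts the
low faces, so it is positive. If $d\ge1$, then \eqref{eq:sum}, Theorem
\ref{thm:split} and Lemma \ref{lem:cross} give
\[ H_{j,k}(V)\ \ge\ W^+(c_+)\ =\ W^+(c_-)+1\ \ge\ 1. \qedhere \]
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:gale}, the right side exceeds the left by
$H_{k,j}(V^*)$. The configuration $V^*$ has rank $n-r$, and our hypothesis on
$j$ reads $j\le(n-(n-r)-1)/2$. We can thus apply Proposition \ref{prop:gale}
and Theorem \ref{thm:A} to $V^*$. They show that
$H_{k,j}(V^*)=g_{\le k,j}(V^*)\ge0$, with equality exactly when every nonzero
linear dependency of $V$ has more than $j$ negative coefficients.

It remains to identify this condition. Let $I$ be a set of at most $j$ indices.
By Gordan's theorem of the alternative, there is a linear function which
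vanishes on the $v_i$ with $i\in I$ and is positive on the others, if and only
if no dependency has coefficients outside $I$ which are nonnegative and not all
zero. The vectors indexed by $I$ are independent, so this says that no nonzero
dependency has all of its negative coefficients in $I$. The condition for
equality is therefore that $V$ be $j$-neighborly.
\end{proof}

\subsection{Face numbers}

The cases of equality in Theorem \ref{thm:B} do not depend on $k$. As a result,
neighborliness can be read off from a single weighted count of faces.

\begin{proposition}\label{prop:faces}
If $0\le s\le d$ and $0\le t\le(n-r-1)/2$, then
\[ \sum_{k=0}^tf_{s,\le k}(V)\ \le\ \sum_{k=0}^tf_{s,\le k}(\cyc). \]
Equality holds if and only if $V$ is
$\min(s+t,\lfloor d/2\rfloor)$-neighborly.
\end{proposition}

\begin{proof}
For $j\le d/2$ and $k\le t$, let
$\Delta_{j,k}=g_{j,\le k}(\cyc)-g_{j,\le k}(V)$. By Theorem \ref{thm:B}, this
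number is nonnegative, and it vanishes exactly when $V$ is $j$-neighborly.
Proposition \ref{prop:gale} and the symmetry in Lemma \ref{lem:H} give
\[ H_{i,\le k}(\cyc)-H_{i,\le k}(V)=\sum_{j\le\min(i,d-i)}\Delta_{j,k}. \]
Divide \eqref{eq:fH} by $(1-y)^2$. We find that the difference between the two
sides of the proposition is the coefficient of $x^sy^t$ in
\[ \sum_{j\le d/2}\ \sum_{k\le t}\Delta_{j,k}\,y^k
\sum_{i=j}^{d-j}(x+y)^i(1+x)^{d-i}. \]
This is a nonnegative combination of the $\Delta_{j,k}$.

Every monomial of the inner sum has degree at least $j$, so no $j>s+t$ occurs
in the combination. If $j\le s+t$, put $e=\max(0,j-s)\le t$. Then $x^sy^e$
appears in $(x+y)^j(1+x)^{d-j}$, so $\Delta_{j,t-e}$ occurs with a positive
coefficient. The condition for equality follows.
\end{proof}

We end with a question raised by this construction. Keep the notation of
\eqref{eq:params}, with $k<l$ and $b\le a$. Dividing \eqref{eq:duality} by
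$1-X$ and applying Lemma \ref{lem:saal} shows that
\[ H_{b,k}(\cyc)=\binom{k+a}{a}\binom{l+b}{b}=\dim R_{a,b}. \]
On the other hand, $H_{b,k}(V)=\dim H^0(C(\cL))$ by Lemma \ref{lem:H} and
Theorem \ref{thm:split}. Constant cochains define a map
$R_{a,b}\to H^0(C(\cL))$. Is this map surjective for generic $u_i$ and $z_i$?
By \eqref{eq:fH}, a positive answer would prove \eqref{eq:ELW} in full. For
$b=0$, the resulting inequality is already the generalized lower bound theorem
for the polytope Gale dual to $V$, so we expect that an answer will need an
ingredient of Lefschetz type.

\begin{thebibliography}{McM}

\bibitem[AG]{AG} N. Alon and E. Gy\H{o}ri, \emph{The number of small semispaces
of a finite set of points in the plane}, J. Combin. Theory Ser. A \textbf{41}
(1986).

\bibitem[BPS]{BPS} D. Bayer, S. Popescu and B. Sturmfels, \emph{Syzygies of
unimodular Lawrence ideals}, J. Reine Angew. Math. \textbf{534} (2001).

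\bibitem[CS]{CS} K. Clarkson and P. Shor, \emph{Applications of random sampling
in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989).

\bibitem[Eck]{Eck} J. Eckhoff, \emph{Helly, Radon, and Carath\'eodory type
theorems}, Handbook of Convex Geometry, North-Holland, 1993.

\bibitem[HNS]{HNS} A. Hubard, C. S. Ndiaye and O. Sol\'e-Pi, \emph{Crossing
numbers of simplicial complexes}, arXiv:2610.21017.

\bibitem[Lee]{Lee} C. Lee, \emph{Winding numbers and the generalized
lower-bound conjecture}, Discrete and Computational Geometry, DIMACS Series,
vol.~6, 1991.

\bibitem[Lin]{Lin} J. Linhart, \emph{The Upper Bound Conjecture for
arrangements of halfspaces}, Beitr\"age Algebra Geom. \textbf{35} (1994).

\bibitem[McM]{McM} P. McMullen, \emph{The maximum numbers of faces of a convex
polytope}, Mathematika \textbf{17} (1970).

\bibitem[Mul]{Mul} K. Mulmuley, \emph{Dehn--Sommerville relations, upper bound
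theorem, and levels in arrangements}, Proc. 9th Symposium on Computational
Geometry, 1993.

\bibitem[NPS]{NPS} I. Novik, A. Postnikov and B. Sturmfels, \emph{Syzygies of
oriented matroids}, Duke Math. J. \textbf{111} (2002).

\bibitem[OAI]{OAI} OpenAI, \emph{The crossing number of complete graphs},
preprint, 2026. See also M. Balko, \emph{Proof of the Harary--Hill conjecture:
an exposition}, arXiv:2610.34444.

\bibitem[Pec]{Peck} G. W. Peck, \emph{On $k$-sets in the plane}, Discrete Math.
\textbf{56} (1985).

\bibitem[Sta]{Sta} R. Stanley, \emph{The Upper Bound Conjecture and
Cohen--Macaulay rings}, Studies in Appl. Math. \textbf{54} (1975).

\bibitem[SW1]{SW1} E. Streltsova and U. Wagner, \emph{Linear relations between
face numbers of levels in arrangements}, preprint, 2025.

\bibitem[SW2]{SW2} E. Streltsova and U. Wagner, \emph{Sublevels in arrangements
and the spherical arc crossing number of complete graphs}, arXiv:2504.07770.

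\bibitem[Wag]{Wag} U. Wagner, \emph{On a geometric generalization of the Upper
Bound Theorem}, Proc. 47th IEEE Symposium on Foundations of Computer Science,
2006, 635--645.

\bibitem[Wel]{Wel} E. Welzl, \emph{Entering and leaving $j$-facets}, Discrete
Comput. Geom. \textbf{25} (2001).

\end{thebibliography}

\end{document}
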